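\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prob}[thm]{Problem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\qed}{\hfill$\Box$\medskip}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Some polynomial-time algorithms for\\ additive Latin transversals}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 0.7cm \noindent{\small{\bf Abstract.}
Let $p$ be a prime and $k<p$. Alon proved that, for any sequence $a_1,\ldots,a_k$ in $\Z_p$,
every $k$-subset of $\Z_p$ has an ordering $b_1,\ldots,b_k$ such that
\[
a_i+b_i\neq a_j+b_j\qquad(1\leq i<j\leq k),
\]
and he asked whether such an ordering can be found efficiently. We find one in expected
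polynomial time for all inputs with $k\leq p^c$, where $c>0$ is an absolute constant.
For $k\leq p-p^{1-c}$ we obtain expected polynomial time if the sequence takes at least
$k^{1-c}$ values, and hence subexponential time for every sequence.
Polynomial time in the whole range $k<p$ remains open.}

\section{Introduction}

Let $A=(a_1,\ldots,a_k)$ be a sequence in an abelian group $G$, with repetitions allowed,
and let $B$ be a $k$-subset of $G$. An {\it additive Latin transversal}, or simply a
{\it transversal}, is an ordering $b_1,\ldots,b_k$ of $B$ for which the sums $a_i+b_i$ are
distinct. Using the polynomial method, Alon \cite{Alon} proved that a transversal always exists if
\begin{align}
G=\Z_p,\qquad p\ \text{is prime},\qquad k<p. \label{eq:alon}
\end{align}
Existence theorems for other groups were given by Dasgupta, K\'arolyi, Serra and
Szegedy \cite{DKSS}, Arsovski \cite{Arsovski}, and Hao and Ning \cite{HN}.

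Alon asked whether, under \eqref{eq:alon}, a transversal can be found in polynomial time,
that is, in time $(k\log p)^{O(1)}$; see \cite{DGMP} for the history of the question.
In $\Z$ it is enough to sort $A$ and $B$. Rectification \cite{BLR} carries this over to
$\Z_p$, but in general only for $k=O(\log p)$. At the other end, the case $k=p-1$ is solved by
an algorithm of Hall \cite{Hall}. If no element has more than $27k/256$ representations
$a_i+b$, one can use the local lemma algorithm of Harris and Srinivasan \cite{HS}.
Recently Deza, Gerard, Ma and Pokutta \cite{DGMP} gave a randomized algorithm with running time
\begin{align}
(k+1)^{t-1}(k\log p)^{O(1)}, \label{eq:dgmp}
\end{align}
where $t$ is the number of distinct values in $A$. For unrestricted $A$ and $B$, they list
bounded $k$ and $k=p-1$ as the only cases of \eqref{eq:alon} with a known polynomial-time
construction.

We answer Alon's question for all $k$ up to a fixed power of $p$.

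\begin{thm}\label{thm:main}
There are an absolute constant $c>0$ and a randomized algorithm with the following property.
Given a prime $p$, an integer $k\leq p^c$, any $A\in\Z_p^k$ and any $k$-subset $B$ of $\Z_p$,
it finds a transversal in expected time $(k\log p)^{O(1)}$.
\end{thm}

For sequences with many distinct values we can let $k$ come close to $p$.

\begin{thm}\label{thm:many}
Let $\theta=1/2000$, let $p$ be a prime and let $k\leq p-p^{1-\theta}$. If $A\in\Z_p^k$ takes
at least $k^{1-\theta}$ values, then for any $k$-subset $B$ of $\Z_p$ a transversal can be
found in expected time $(k\log p)^{O(1)}$.
\end{thm}

Applying \eqref{eq:dgmp} when $t<k^{1-\theta}$, we obtain the following consequence.

\begin{cor}
If $k\leq p-p^{1-\theta}$, then for all $A$ and $B$ a transversal can be found in expected time
$\exp(O(k^{1-\theta}\log k))(\log p)^{O(1)}$.
\end{cor}

These results do not give polynomial time for every $k<p$. The constant $c$ is very small and
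the exponents in the running times are very large; we have not tried to improve them.

Section \ref{sec:gap} treats the case where averaging over the translations by $A$ has a
spectral gap. Section \ref{sec:arc} treats the case where almost all of $A$ lies in a very
short arc. In Section \ref{sec:proofs} we show that, for $k\leq p^c$, one of the two cases
holds after an affine change of variables, and we deduce both theorems.
Section \ref{sec:open} lists what is left open.

\medskip
We call $a_1,\ldots,a_k$ the {\it terms} and the elements of $B$ the {\it positions}.
Terms with different indices are different terms, even if they have the same {\it value}.
A {\it placement} assigns different terms $a(b)$ to some of the positions $b$ so that the sums
$s(b)=b+a(b)$ are distinct. These positions are {\it filled} and the others are {\it empty}.
The element $s(b)$ is {\it occupied} by $b$, and all other elements of $G$ are {\it vacant}.
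Unassigned terms are {\it spare}. There are as many spare terms as empty positions, and a
transversal is a placement with no empty position.

Bounded $k$ is handled by exhaustive search, so we assume throughout that $k$ is sufficiently
large. All implied constants are absolute, and
\[
w=\lceil k^{1/200}\rceil .
\]

\section{Sequences with a spectral gap\label{sec:gap}}

In this section $G$ is any abelian group. For a nonempty set $D$ of terms, define
$M_D\colon\ell^2(B)\to\ell^2(A+B)$ by
\[
(M_D\varphi)(x)=\frac1{|D|}\sum_{a\in D}\varphi(x-a),
\]
where $\varphi$ is zero outside $B$. Its operator norm is at most $1$. Since its matrix has
nonnegative entries,
\begin{align}
\|M_{D'}\|\leq\frac{|D|}{|D'|}\,\|M_D\|\qquad(\emptyset\neq D'\subseteq D). \label{eq:sub}
\end{align}

\begin{thm}\label{thm:gap}
There is a randomized algorithm, using $k^{O(1)}$ steps and group operations, which finds a
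transversal with probability at least $1/2$ whenever $\|M_A\|\leq 1-1/w$.
\end{thm}

We shall use the parameters
\[
T=w^2,\quad L=w^4,\quad N=w^{17},\quad f=k/w^{10},\quad \delta=w^{-11},\quad u=w^{32}.
\]
The proof needs three lemmas. The first is Hall's exchange argument \cite{Hall}, written for
an arbitrary set $B$.

\begin{lem}\label{lem:hall}
A placement with $k-1$ filled positions can be found in polynomial time.
\end{lem}

\pf Suppose that $x\neq y_0$ are empty and $a$ is spare, and put $z=x+y_0+a$. As long as
$z-y_i$ is occupied, let $y_{i+1}$ be its occupant. The map $b\mapsto z-s(b)$ sends $y_{i+1}$
to $y_i$ and is undefined at $y_0$. Hence the $y_i$ are distinct, and we reach a $y_l$ for which
$z-y_l$ is vacant. Assign $a$ to $x$, and move the term of $y_{i+1}$ to $y_i$ for
$0\leq i<l$. This replaces the sums $z-y_0,\ldots,z-y_{l-1}$ by $z-y_0,\ldots,z-y_l$, so we
have a placement with one more filled position. \qed

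Fix a placement and a set $F\subseteq G$ of {\it reserved} elements. A filled position $b$ is
{\it frozen} if $s(b)\in F$. We call $F$ {\it sparse} if at most $f$ positions are frozen and
$|F\cap(B+a)|\leq f$ for every term $a$. A change of the placement is {\it legal} if the frozen
positions keep their terms and the vacant elements of $F$ stay vacant.

A set $D$ of terms is {\it good} if $|D|\geq L^2/2$ and $\|M_D\|\leq 1-1/(2w)$.
The {\it $D$-walk} moves as follows. At a position $b$ it draws a uniformly random $d\in D$ and
{\it hits} $b+d$. It stops if this element is vacant, and otherwise moves to its occupant.
The walk is {\it successful} if it stops within $T$ steps, hits no element of $F$, and draws no
term twice. Erasing the loops of a successful walk from $b_0$ gives an {\it escape path}:
distinct positions $b_0,\ldots,b_l$ and distinct terms $d_0,\ldots,d_l\in D$, with $l<T$, such that
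\[
b_i+d_i=s(b_{i+1})\quad(0\leq i<l),\qquad b_l+d_l\ \text{is vacant},
\]
and none of these sums lies in $F$. If the $d_i$ are spare, we can {\it shift} along the path
by assigning $d_i$ to $b_i$ for every $i$; the displaced terms become spare. This is legal if
$b_0$ is not frozen. It fills $b_0$ if $b_0$ was empty, and vacates the old sum of $b_0$ otherwise.

\begin{lem}\label{lem:walk}
Let $D$ be good and $F$ sparse. Let $h(b)$ be the probability that the $D$-walk from $b$ hits
$F$ in its first $T$ steps. Then $\sum_{b\in B}h(b)\leq Tf$, and the walk from $b$ is successful
with probability at least $1-h(b)-O(w^{-4})$.
\end{lem}

\pf Apart from zero columns, the transition matrix $P$ of the walk is a submatrix of the
transpose of $M_D$. Its column sums are therefore at most $1$, and so are those of its powers.
Summed over all starting points, the probability of hitting $F$ at a given step is thus at most
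$|D|^{-1}\sum_{d\in D}|F\cap(B+d)|\leq f$. The probability of not stopping within $T$ steps is
at most $\sqrt k\,\|P\|^T\leq\sqrt k\,e^{-w/2}$. The probability of a repetition among $T$ draws
is at most $T^2/|D|=O(w^{-4})$. \qed

Shifts consume terms of $D$ and return terms over which we have no control. The next lemma
trades arbitrary spare terms for an almost unbiased sample of $A$.

\begin{lem}\label{lem:trade}
Suppose that $N$ positions are empty and $F$ is sparse. Let $D$ and $S$ be disjoint sets of
spare terms, with $D$ good and $|S|\geq 2L^4$. There is a polynomial-time random trial which
succeeds with probability $1-O(w^{-2})$ and changes nothing if it fails. If it succeeds, it makes
a legal change that keeps the set of empty positions and assigns only terms of $S$ and at most
$T$ terms of $D$. Among the terms made spare it marks a set $H$ of size $L$ such that,
conditionally on success,
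\[
\|\mathbb{E}M_H-M_A\|=O(w^{-2}).
\]
\end{lem}

\pf Let $B'$ be the set of filled positions. For a value $\beta$, let $\pi_\beta$ be the partial
injection of $B'$ which sends $b$ to the occupant of $b+\beta$, if there is one. We shall assign
terms of $S$ to a random set $Y\subseteq B'$ so that the new sums are distinct and collide with
the sum of at most one position $x\notin Y$.

Suppose first that some value $\beta$ occurs at least $2L$ times in $S$. Extend $\pi_\beta$ to a
permutation of $B'$. Cut each cycle of length at least $L$ into arcs with sizes in $[L,2L)$.
Group the shorter cycles into unions with sizes in $[L,2L)$, leaving out fewer than $L$
positions. Let $Y$ be one of these arcs or unions, chosen with probability proportional to its
size, and give its positions terms of value $\beta$. Only the successor of an arc can be $x$.
Let $H$ consist of the old terms of a uniformly random $L$-subset of $Y$.

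Otherwise $S$ contains $L^3$ terms with distinct values. Draw $\beta_1,\ldots,\beta_L$
independently and uniformly from these, and draw $y_1$ uniformly from $B'$. Put
$y_{j+1}=\pi_{\beta_j}(y_j)$ if this is defined. If it is not, draw $y_{j+1}$ uniformly from the
positions of $B'$ outside the image of $\pi_{\beta_j}$. Then each $y_j$ is uniform on $B'$ and
independent of $\beta_j$. The first rule gives $y_{j+1}\in\{y_1,\ldots,y_j\}$ with probability
at most $L/L^3$. The second rule does so with probability at most $L/|B'|$: if $\pi_{\beta_j}$ is
undefined at $m>0$ points, it is used with probability $m/|B'|$ and chooses among $m$ positions.
Also, $\beta_j$ or $y_j+\beta_j$ repeats an earlier one with probability at most $2L/L^3$.
Thus, except with probability $O(1/L)$, each of the lists $(y_j)$, $(\beta_j)$ and
$(y_j+\beta_j)$ is free of repetitions; otherwise the trial fails. Take
$Y=\{y_1,\ldots,y_L\}$, give $\beta_j$ to $y_j$, and let $H$ consist of the old terms of $Y$.
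Only $y_{L+1}$ can be $x$.

In both cases, before any conditioning and counting multiplicities, $\mathbb{E}M_H=M_{A'}$ for a
set $A'$ that omits at most $N+L$ terms. Hence $\|\mathbb{E}M_H-M_A\|\leq2(N+L)/k$. Each
position lies in $Y\cup\{x\}$ with probability $O(L/k)$. The trial fails if one of these
positions is frozen or a new sum lies in $F$, which has probability $O(Lf/k)$.

If $x$ exists, empty it and run the $D$-walk from $x$ in the new placement. At a step where the
new and old placements give different outcomes, this walk either stops or moves into $Y$. So
its first $T$ steps split into at most $T$ pieces, each an initial part of a walk in the old
placement from a point of $Y\cup\{x\}$. With $h$ referring to the old placement, the probability
of hitting $F$ in these steps is at most
\[
T\,\mathbb{E}\sum_{y\in Y\cup\{x\}}h(y)=O(T^2Lf/k)=O(w^{-2}).
\]
If the walk is successful we shift along its escape path, and otherwise the trial fails.
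By Lemma \ref{lem:walk} the total failure probability is $O(w^{-2})$. Conditioning on success
therefore changes $\mathbb{E}M_H$ by $O(w^{-2})$. \qed

We also need the matrix Azuma inequality \cite[Theorem 7.1]{Tropp}. Applied to Hermitian
dilations, it says that if $X_1,\ldots,X_n$ is a martingale difference sequence of
$d_1\times d_2$ matrices with $\|X_i\|\leq2$, then
\begin{align}
\Pr\bigl(\|X_1+\cdots+X_n\|\geq\varepsilon n\bigr)\leq(d_1+d_2)e^{-\varepsilon^2n/32}.
\label{eq:azuma}
\end{align}

\medskip
\noindent{\it Proof of Theorem \ref{thm:gap}.} In Steps 1--3 we keep $N$ positions empty and
make only legal changes, starting with $F=\emptyset$. The algorithm gives up if $F$ ceases to be
sparse, or if a trial that is to be repeated until it succeeds fails $k$ times.

\medskip
{\it Step 1. A renewable pool.} A {\it pool} is a set $D$ of $L^2$ spare terms with
$\|M_D\|\leq1-3/(4w)$. By \eqref{eq:sub}, a pool remains good after losing $(L+1)T$ terms.

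Apply Lemma \ref{lem:hall} and draw $L^2$ terms independently and uniformly from $A$. With
probability $1-o(1)$ they are distinct and, by \eqref{eq:azuma}, satisfy the required norm bound.
Empty their positions, and further positions until exactly $N$ are empty. This gives a pool.

After each shift in Steps 2 and 3 we renew the pool by $L$ successful applications of Lemma
\ref{lem:trade}, obtaining sets $H_1,\ldots,H_L$. Here $D$ is what remains of the old pool, and
$S$ consists of the spare terms outside $D$ and the earlier $H_i$, so that
$|S|\geq N-2L^2\geq2L^4$. Apply \eqref{eq:azuma} with $\varepsilon=1/(8w)$ to the differences
between the $M_{H_i}$ and their conditional expectations. It shows that
$H_1\cup\cdots\cup H_L$ is a pool, except with probability at most $2k^2e^{-w^2/2048}$.
There are $k^{O(1)}$ renewals, so with probability $1-o(1)$ all of them produce pools.

\medskip
{\it Step 2. A reservoir.} We construct a set $R$ of vacant elements with two properties.
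\begin{itemize}
\item[(R1)] For each value $\beta$ of $A$, we have $\delta k/2\leq|R\cap(B+\beta)|\leq2\delta k$.
\item[(R2)] For each set $U$ of $u$ values of $A$, all but at most $5k/w^3$ positions $b$ satisfy
\begin{align}
|R\cap(b+U)|\geq\delta u/2. \label{eq:rich}
\end{align}
\end{itemize}
Put each element of $\Omega=A+B$ into a set $R_0$ independently with probability $\delta$.
By the bounded differences inequality \cite{McD}, the following holds with probability $1-o(1)$:
we have $|R_0|\leq2\delta|\Omega|$ and, for all values $\beta\neq\beta'$, the numbers
\[
|\{b\in B\colon b+\beta\in R_0\}|,\qquad|\{b\in B\colon b+\beta,\ b+\beta'\in R_0\}|
\]
are within $k^{2/3}$ of $\delta k$ and $\delta^2k$, respectively. Expanding the square, we then
get for every $U$ of size $u$
\[
\sum_{b\in B}\bigl(|R_0\cap(b+U)|-\delta u\bigr)^2\leq\delta uk+3u^2k^{2/3}\leq2\delta uk.
\]
So $|R_0\cap(b+U)|\geq3\delta u/4$ for all but $32k/(\delta u)$ positions.

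Process the elements of $R_0$ in uniformly random order. If the current element is vacant, add
it to $F$. If it is occupied, run one walk from its occupant, using the pool. If the walk is
successful, shift and add the element to $F$; otherwise the element is lost. Given $|R_0|$ and
the past, the current element is uniform among at least $|\Omega|/2$ elements. By Lemma
\ref{lem:walk}, the expected number of lost elements is at most
\[
2\delta|\Omega|\cdot\frac{2}{|\Omega|}\bigl(Tf+O(kw^{-4})\bigr)=O(\delta kw^{-4}).
\]
With probability $1-o(1)$, at most $\delta k/w^3$ elements are lost. Let $R$ be the resulting
set $F$. Then (R1) holds. Each lost element lies in at most $u$ sets $b+U$, so at most $4k/w^3$
of these sets lose more than $\delta u/4$ elements. This proves (R2).

\medskip
{\it Step 3. Switches.} A {\it switch from $\beta$ to $\alpha$} is a position $y$ holding a term
of value $\alpha$, such that $y+\beta$ is vacant. Putting a spare term of value $\beta$ on $y$
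releases a term of value $\alpha$. Whenever we create a switch, its two elements $y+\alpha$ and
$y+\beta$ will lie outside $F$, and we add them to $F$.

Let $U$ be a nonempty set of values of $A$, and suppose that at least $k/w^2$ terms have values
outside $U$. We can create a switch from a value in $U$ to a value outside $U$, as follows.
Fix $\beta\in U$ and choose $y$ uniformly from the filled positions whose values are outside $U$.
There are at least $k/(2w^2)$ of them. With probability $1-o(1)$, the position $y$ is not frozen,
$y+\beta\notin F$, and either $y+\beta$ is vacant or the walk from its occupant is successful.
Here we use Lemma \ref{lem:walk} and the fact that different $y$ give different occupants.
Repeat the trial until this happens.

If $y+\beta$ is vacant, we already have the switch. Otherwise let $b_0,\ldots,b_l$ be the escape
path. If $y=b_i$ for some $i$ and $d_i$ has its value in $U$, shift only along
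$b_{i+1},\ldots,b_l$, doing nothing if $i=l$. Then $y$ keeps its term and $y+d_i$ is vacant.
In all other cases shift along the whole path. Then $y$ holds a value outside $U$ and $y+\beta$
is vacant. Either way we have the required switch.

Call a value {\it heavy} if it occurs at least $\delta k/(4u)$ times in $A$. For a heavy value
$\beta$, start with $U=\{\beta\}$, create a switch leaving $U$, add its target to $U$, and
continue. Stop when $|U|=u$ or fewer than $k/w^2$ terms have values outside $U$. These switches
form a {\it tree} with root $\beta$ and value set $U$. It can be used once to turn a spare term
of value $\beta$ into a spare term of any chosen value in $U$. We build $w^{20}$ trees for each
heavy value. There are at most $4w^{43}$ heavy values, and hence at most $4w^{95}$ switches.
So $F$ stays sparse.

\medskip
{\it Step 4. Transfers.} The next definitions refer to the placement at the end of Step 3, whose
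sums we denote by $s_0(b)$. A position is {\it ordinary} if it is filled and is not one of the
switches we have created. For each value $\beta$ of $A$, we define when an ordinary position $z$
is {\it reachable from} $\beta$.

\begin{itemize}
\item[(a)] Let $\beta$ be heavy. Say that $z$ {\it accepts} a tree with value set $U$ if its own
value lies in $U$ or if \eqref{eq:rich} holds for $b=z$. It is reachable if it accepts at least
half of the trees with root $\beta$.
\end{itemize}
If $\beta$ is not heavy, consider the ordinary positions $y$ with $y+\beta\in R$. By (R1) there
are at least $\delta k/4$ of them.
\begin{itemize}
\item[(b)] If they hold fewer than $u$ values, fix a value $\beta'$ held by at least
$\delta k/(4u)$ of them. This value is heavy, and $z$ is reachable from $\beta$ if it is
reachable from $\beta'$.
\item[(c)] Otherwise fix a set $U$ of $u$ values that they hold, and one such position
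$y_\gamma$ for each $\gamma\in U$. Then $z$ is reachable if \eqref{eq:rich} holds for $b=z$ and
$z+\gamma\neq y_\gamma+\beta$ for all $\gamma\in U$.
\end{itemize}
By (R2) and the stopping rule, each tree is accepted by all but $k/w^2$ ordinary positions.
In (c) the last condition excludes at most $u$ positions. Hence, for every $\beta$, at most
$2k/w^2$ ordinary positions are not reachable from $\beta$.

From now on, a position or group element is {\it touched} once its term or occupant changes, and
a tree is touched once one of its positions or elements is. We shall ensure that
\begin{align}
\text{only $O(NT)$ ordinary positions, elements of $R$ and trees are touched.} \label{eq:touch}
\end{align}
Note that $NT=w^{19}$ is of smaller order than each of $w^{20}$, $\delta u$ and $\delta k/u$.

Suppose that $z$ is reachable from $\beta$, that $z$ has been emptied, and that $s_0(z)$ is
vacant. Then a spare term of value $\beta$ can be used to fill $z$, by the following
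{\it transfer}. In case (a), take an untouched tree that $z$ accepts. Use it to obtain either the
original value of $z$, or a value $\gamma$ for which $z+\gamma$ is an untouched element of $R$.
Put the resulting term on $z$. In case (b), first put the spare term on an untouched ordinary
position $y$ of value $\beta'$ for which $y+\beta$ is an untouched element of $R$, and then
proceed as in (a). In case (c), choose $\gamma\in U$ with $z+\gamma\in R$ such that $y_\gamma$,
$y_\gamma+\beta$ and $z+\gamma$ are untouched. Put the spare term on $y_\gamma$ and the released
term on $z$. All these choices exist by \eqref{eq:touch}. A transfer empties no position and
touches $O(1)$ of the objects counted in \eqref{eq:touch}. The only element outside $F$ that it
can newly occupy is $s_0(z)$.

Call an ordinary position $z$ {\it universal} if it is reachable from the values of at least
$k/2$ terms. By double counting, all but $4k/w^2$ ordinary positions are universal. An emptied
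universal position $z$, with $s_0(z)$ vacant, can be filled starting from {\it any} spare term.
Indeed, let $\beta$ be the value of that term. There are at least $k/2-o(k)$ untouched ordinary
positions $z'$ such that $z'$ is reachable from $\beta$ and $z$ is reachable from the value of
$z'$. Empty one such $z'$, fill it by a transfer of the given spare term, and fill $z$ by a
transfer of the term taken from $z'$.

\medskip
{\it Step 5. Completion.} We fill the $N$ empty positions one at a time. Let $b_0$ be one of
them, and let $D$ be the set of terms on untouched universal positions. Then
$|D|\geq(1-5/w^2)k$, so $D$ is good by \eqref{eq:sub}. Lemma \ref{lem:walk}, applied with no
reserved elements, gives an escape path $b_0,\ldots,b_l$ with terms $d_0,\ldots,d_l\in D$ after
repeated trials.

Remove each $d_i$ from its position $z_i$, and then assign $d_i$ to $b_i$ for all $i$, making
any displaced terms spare. The result is a placement in which $b_0$ is filled. The only new
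empty positions are the $z_i$ that are not on the path, and their elements $s_0(z_i)$ are
vacant. They are universal, so we fill them one after another as in Step 4.

Each of these $N$ rounds touches $O(T)$ of the objects in \eqref{eq:touch}, which justifies that
assumption. After the last round we have a transversal. The total probability of failure
is $o(1)$. \qed

\noindent{\it Remark.} Random walks were used to find augmenting paths in regular bipartite
graphs by Goel, Kapralov and Khanna \cite{GKK}. Setting aside a random reservoir and a flexible
structure for the final step is the absorption method; see \cite{MPS,MP} for its use with
transversals of Latin arrays. Lemma \ref{lem:trade} is what lets us build these structures
when the values of $A$ have arbitrary multiplicities.

\section{Sequences concentrated in a short arc\label{sec:arc}}

We now take $G=\Z_p$ and identify $x\in\Z_p$ with $x/p\in\R/\Z$. Write $\|x\|$ for the distance
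from $x$ to $0$ on this circle, and put
\[
r=4kw^{-1/2},\qquad J=\lfloor k/(200r)\rfloor,\qquad C_0=4^{1003}+8.
\]

\begin{thm}\label{thm:arc}
Suppose that $p>k^{C_0}$ and that all but at most $r$ terms satisfy $\|a\|\leq k^{-C_0}$.
Then a transversal can be found in deterministic polynomial time.
\end{thm}

For $0<\rho\leq k^{-2}$ and $X\subseteq B$, define functions on the circle by
\[
K_\rho(x)=\sum_{m\in\Z}e^{-|x+m|/\rho},\qquad g_X(x)=\sum_{b\in X}K_\rho(x-b),\qquad g=g_B.
\]
Then $g\leq2k$, and $g_X\geq1$ on $X$. Moreover, $K_\rho$ increases with $\rho$, and
\begin{align}
K_\rho(x+y)&\geq e^{-\|y\|/\rho}K_\rho(x), \label{eq:lip}\\
K_{n\rho}(nx)&=\sum_{i=0}^{n-1}K_\rho(x+i/n)\qquad(n\geq1). \label{eq:dil}
\end{align}

We first show that a greedy procedure can fail only if some term is almost a period of $g$.

\begin{lem}\label{lem:greedy}
Let $\rho\leq k^{-2}$ be a positive rational number and $\tau=\rho k^{-8}$. Suppose that at most
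$r$ terms have $\|a\|>\tau$. In polynomial time we can find either a transversal, or a term
$\beta$ with $\|\beta\|>\rho$ such that at least $k/2$ positions $b$ satisfy
\begin{align}
g(b+j\beta)\geq g(b)/2\qquad(0\leq j\leq J). \label{eq:period}
\end{align}
\end{lem}

\pf Call a term {\it tiny} if $\|a\|\leq\tau$, {\it small} if $\tau<\|a\|\leq\rho$, and
{\it large} otherwise. Cut the circle in a gap of $B$ of length at least $1/k$. Regard the
positions as real numbers, and the tiny and small terms as numbers in $[-\rho,\rho]$. Their sums
lie in an interval of length less than $1$, so they coincide on the circle only if they coincide
in $\R$.

Assign the negative small terms to the lowest positions and the positive small terms to the
highest positions, in both cases preserving the order. The resulting sums are distinct, and
they differ from every sum of a tiny term and a remaining position.

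Split $B$ into {\it clusters} at all gaps longer than $2\tau$. Each cluster has diameter at most
$2k\tau$. Compute $g$ at one point of each cluster, with relative error at most $k^{-8}$, and
process the clusters in increasing order of these numbers. In each cluster do the following.
\begin{itemize}
\item[(i)] As long as possible, assign a spare large term $\beta$ to an empty position $b$ of
the cluster such that $b+\beta$ is vacant and has distance more than $\tau$ from this cluster and
from all later clusters.
\item[(ii)] Fill the rest of the cluster with spare tiny terms, preserving the order. If the
tiny terms run out, use additional dummy terms of value $0$.
\end{itemize}
All sums remain distinct. Indeed, those made in (ii) are strictly increasing within the cluster
and lie within $\tau$ of it. They therefore avoid the sums made in (ii) for other clusters and
all earlier sums made in (i). If every large term is eventually assigned, then by counting no
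dummy has been used, and we have a transversal.

Suppose instead that a large term $\beta$ remains spare. Consider why it was not assigned in (i)
to a position $b$ that was later filled in (ii). This gives a partition $B=B_1\cup B_2\cup B_3$
with the following properties.
\begin{itemize}
\item For $b\in B_1$, the point $b+\beta$ lies within $\tau$ of the cluster of $b$ or of a later
cluster. By \eqref{eq:lip}, $g(b+\beta)\geq(1-k^{-6})g(b)$.
\item For $b\in B_2$, the point $b+\beta$ is occupied by a position $b'$ filled in (ii). The map
$b\mapsto b'$ is injective and $\|b+\beta-b'\|\leq\tau$.
\item For $b\in B_3$, either $b$ or the occupant of $b+\beta$ holds a small or large term.
Hence $|B_3|\leq2r$.
\end{itemize}
Let $B_2'$ be the image of $B_2$, and write
\[
g(x+\beta)=v_1(x)+v_2(x),\qquad v_1(x)=g_{B\setminus B_2'}(x+\beta),\quad v_2(x)=g_{B_2'}(x+\beta).
\]
By \eqref{eq:lip}, $|v_2-g_{B_2}|\leq k^{-6}g_{B_2}$ everywhere. For $b\in B_1$ it follows that
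\[
v_1(b)\geq g_{B_1}(b)-2k^{-6}g(b)\geq(1-k^{-4})g_{B_1}(b).
\]
We claim that $v=v_1-(1-k^{-4})g_{B_1}$ is nonnegative on the whole circle. Otherwise it has a
negative minimum at a point outside $B_1$. Near that point $v''=v/\rho^2<0$, apart from possible
corners of $v_1$, where the slope jumps downwards. So $v$ is strictly concave near its minimum,
which is impossible. Adding the bounds for $v_1$ and $v_2$, we obtain
\[
g(x+\beta)\geq(1-k^{-4})g(x)-g_{B_3}(x)
\]
for all $x$, and hence
\begin{align}
g(x+j\beta)\geq(1-k^{-3})g(x)-\sum_{i=0}^{J-1}g_{B_3}(x+i\beta)\qquad(0\leq j\leq J).
\label{eq:iter}
\end{align}

Lift $B$ to a periodic subset of $\R$. If an interval of length $\rho$ contains $n$ of its
points, then $g\geq n/e$ at each of them, so the sum of $1/g$ over these points is at most $e$.
Therefore, for every $z$,
\[
\sum_{b\in B}\frac{K_\rho(b-z)}{g(b)}\leq2e\sum_{m\geq0}e^{-m}<9.
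\]
Consequently
\[
\sum_{b\in B}\frac1{g(b)}\sum_{i=0}^{J-1}g_{B_3}(b+i\beta)\leq18rJ<\frac k{10}.
\]
For at least $k/2$ positions $b$, the last sum in \eqref{eq:iter} at $x=b$ is thus at most
$g(b)/5$. These positions satisfy \eqref{eq:period}. \qed

\noindent{\it Remark.} The passage from $B_1$ to the whole circle is the domination principle
of potential theory, for the operator $1-\rho^2d^2/dx^2$.

\medskip
We measure progress by
\[
\Psi(B,\rho)=\frac1k\sum_{b\in B}\log g(b),\qquad 0\leq\Psi(B,\rho)\leq\log(2k).
\]

\begin{lem}\label{lem:gain}
Suppose that $1/p<\rho\leq k^{-20}$ and that Lemma \ref{lem:greedy} returns a term $\beta$.
In time polynomial in $k$, $\log p$ and $1/\rho$, we can find an integer $1\leq n<p$ and a
rational $\rho'\geq n\rho$ such that one of the following holds:
\begin{align}
\rho'&=n\rho,\quad 2\leq n\leq k, &\Psi(nB,\rho')&\geq\Psi(B,\rho)+\tfrac1{12}\log n; \label{eq:gain1}\\
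\rho'&\leq k^2\sqrt\rho, &\Psi(nB,\rho')&\geq\Psi(B,\rho)+\tfrac1{900}\log k. \label{eq:gain2}
\end{align}
\end{lem}

\pf Let $g'$ be the function $g$ formed from $nB$ and $\rho'$. Since $\rho'\geq n\rho$,
Eq.~\eqref{eq:dil} gives $g'(nb)\geq g(b)$ for every $b$. We improve this bound for the
positions satisfying \eqref{eq:period}.

Suppose that $\|n\beta\|\leq\rho$ for some $1\leq n\leq J$. Take the least such $n$ and put
$\rho'=n\rho$. Then $n\geq2$, and $\beta$ is within $\rho/n$ of a fraction with denominator $n$.
This fraction is in lowest terms by minimality. So each point $i/n$ is within $\rho$ of some
$j\beta$ with $0\leq j<n$. By \eqref{eq:lip}, \eqref{eq:dil} and \eqref{eq:period},
\[
g'(nb)=\sum_{i=0}^{n-1}g(b+i/n)\geq\Bigl(1+\frac{n-1}{2e}\Bigr)g(b)\geq n^{1/6}g(b).
\]
This proves \eqref{eq:gain1}.

Otherwise the points $j\beta$, $0\leq j\leq J$, are more than $\rho$ apart. Summing two geometric
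series gives
\[
\sum_{j=0}^JK_\rho(x+j\beta)\leq4\max_{0\leq j\leq J}K_\rho(x+j\beta).
\]
Let $Q=\lfloor\rho^{-1/2}\rfloor$. By Dirichlet's theorem there is an $n$ with $1\leq n\leq Q$
and $\|n\beta\|\leq1/Q$, which we find by search. Put $\rho'=k/Q$. Then
$n\rho\leq\rho'\leq k^2\sqrt\rho$ and $J\|n\beta\|\leq\rho'$. For $0\leq j\leq J$ we therefore have
\[
K_{\rho'}(nx)\geq e^{-1}K_{\rho'}(nx+jn\beta)\geq e^{-1}K_\rho(x+j\beta).
\]
Hence $g'(nb)\geq\frac1{11}\sum_{j=0}^Jg(b+j\beta)\geq Jg(b)/22$ whenever \eqref{eq:period}
holds. Since $J\geq k^{1/400}/801$, this proves \eqref{eq:gain2}. \qed

\noindent{\it Proof of Theorem \ref{thm:arc}.} Start with $\rho=k^{8-C_0}$ and apply Lemma
\ref{lem:greedy}. If it does not return a transversal, use Lemma \ref{lem:gain} to replace
$(A,B,\rho)$ by $(nA,nB,\rho')$, and repeat. Multiplication by $n$ is an automorphism of $\Z_p$,
so the new problem is equivalent to the old one. Tiny terms remain tiny because $\rho'\geq n\rho$.

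As $\Psi$ stays in $[0,\log(2k)]$, there are at most $1000$ steps of type \eqref{eq:gain2}, and
the product of the integers $n$ in the steps of type \eqref{eq:gain1} is at most
$(2k)^{12}\leq k^{13}$. In particular there are $O(\log k)$ steps.

It remains to check that $\rho$ stays in the permitted range. It never decreases, so
$\rho\geq k^{-C_0}>1/p$. Write $\rho=k^{-x}$. A run of steps of type \eqref{eq:gain1}, followed
by one of type \eqref{eq:gain2}, replaces $x$ by at least $(x-13)/2-2$, which is at least $x/4$
for $x\geq34$. Initially $x=4^{1003}$, so $x\geq4^3-13>20$ throughout. The process therefore
ends with a transversal. \qed

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:many}\label{sec:proofs}}

For $E\subseteq\Z_p$, let $E_m=E+\cdots+E$, with $m$ summands.

\begin{lem}\label{lem:struct}
If $\|M_A\|>1-1/w$, then there are a term $a_*$ and a set $E\ni0$ such that $a-a_*\in E$ for all
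but at most $r$ terms $a$, and
\begin{align}
|E_m|\leq\frac{k}{1-m^2w^{-1/2}/2}\leq2k\qquad(1\leq m\leq w^{1/4}). \label{eq:growth}
\end{align}
\end{lem}

\pf Choose a real unit vector $\varphi\in\ell^2(B)$ with $\|M_A\varphi\|_2>1-1/w$. Let
$\varphi_x$ be its translate by $x$, and put $\Delta(x)=\|\varphi_x-\varphi\|_2$. Then $\Delta$
is subadditive, $\langle\varphi_x,\varphi\rangle=1-\Delta(x)^2/2$, and
\[
\frac1{k^2}\sum_{i,j}\Delta(a_i-a_j)^2=2-2\|M_A\varphi\|_2^2<\frac4w.
\]
Choose $a_*$ with $\sum_i\Delta(a_i-a_*)^2\leq4k/w$, and let
$E=\{x\colon\Delta(x)\leq w^{-1/4}\}$. At most $4kw^{-1/2}=r$ terms lie outside $a_*+E$.
For $x\in E_m$ we have $\langle\varphi_x,\varphi\rangle\geq1-m^2w^{-1/2}/2$. Since
$\sum_x|\langle\varphi_x,\varphi\rangle|\leq\|\varphi\|_1^2\leq k$, we get \eqref{eq:growth}. \qed

We shall use Freiman's theorem in the form proved by Green and Ruzsa \cite{GR}: if $S$ is a
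finite nonempty subset of an abelian group and $|S+S|\leq K|S|$, then $S$ is contained in a set
\begin{align}
H+\{x_0+l_1x_1+\cdots+l_dx_d\colon0\leq l_i<L_i\} \label{eq:coset}
\end{align}
of cardinality at most $C|S|$, where $H$ is a subgroup and $d$ and $C$ are bounded in terms of $K$.

\medskip
\noindent{\it Proof of Theorem \ref{thm:main}.} The algorithm repeats the following round until
it has a transversal. It first runs the algorithm of Theorem \ref{thm:gap}, with its polynomial
time limit, and checks the output. It then draws a uniformly random nonzero $\lambda\in\Z_p$.
For each term $a_*$, it tests whether the equivalent problem $(\lambda(A-a_*),\lambda B)$
satisfies the hypothesis of Theorem \ref{thm:arc}, and if so it applies that theorem.
It suffices to show that a round succeeds with probability at least $k^{-O(1)}$.

This is clear if $\|M_A\|\leq1-1/w$. Otherwise take $a_*$ and $E$ from Lemma \ref{lem:struct}.
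The powers of two in $[1,w^{1/4}]$ give at least $(\log_2k)/900$ doublings of $m$. By
\eqref{eq:growth}, one of them has $|E_{2m}|\leq2^{1000}|E_m|$. Thus $E\subseteq E_m$ lies in a
set \eqref{eq:coset} of cardinality $O(k)$, with $d=O(1)$. If $c$ is small enough, this set is
not all of $\Z_p$. Hence $H=\{0\}$, and $L_i=O(k)$ whenever $x_i\neq0$.

Let $Q=k^{C_0+2}$ and divide $(\R/\Z)^{d+1}$ into $Q^{d+1}$ cubes of side $1/Q$. One cube
contains $(\lambda x_0,\ldots,\lambda x_d)$ for at least $p/Q^{d+1}$ residues $\lambda$. Taking
differences, we get at least $p/Q^{d+1}-1$ nonzero residues $\lambda$ with
$\|\lambda x_i\|\leq1/Q$ for all $i$. Each of them satisfies
\[
\|\lambda x\|=O(k/Q)\leq k^{-C_0}\qquad(x\in E).
\]
Choose $c$ so small that $k\leq p^c$ implies $p\geq2Q^{d+1}$. Then Theorem \ref{thm:arc} applies
with probability at least $1/(2Q^{d+1})=k^{-O(1)}$. \qed

\noindent{\it Remark.} The algorithm computes neither $E$ nor the progression. Passing from slow
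growth of iterated sumsets to small doubling is a standard step in inverse Littlewood--Offord
theory; see \cite{NV}. A different division into a rectifiable part and a random-like part was
used by Bedert and Kravitz \cite{BK} for Graham's rearrangement problem.

\medskip
\noindent{\it Proof of Theorem \ref{thm:many}.} By Theorem \ref{thm:gap}, it is enough to show
that $\|M_A\|\leq1-1/w$. If this fails, the set $E$ of Lemma \ref{lem:struct} has at least
$k^{1-\theta}-r\geq k^{1-\theta}/2$ elements. Let $m=\lfloor w^{1/8}\rfloor$. Since
$1/1600>\theta$, we have $m(|E|-1)>2k$. The Cauchy--Davenport theorem gives
\[
|E_m|\geq\min\{p,\ m(|E|-1)+1\},
\]
so \eqref{eq:growth} forces $E_m=\Z_p$. Using \eqref{eq:growth} again, we obtain $p\leq2k$ and
\[
p-k\leq\tfrac12pw^{-1/4}\leq p^{1-1/800}<p^{1-\theta},
\]
contrary to the hypothesis. \qed

\section{Open problems\label{sec:open}}

We expect the restriction in Theorem \ref{thm:main} to be unnecessary.

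\begin{conj}
For all primes $p$ and all $k<p$, a transversal can be found in expected polynomial time.
\end{conj}

By Theorem \ref{thm:gap}, only sequences with the structure in Lemma \ref{lem:struct} remain to
be treated. Our argument for them needs an arc of length $k^{-C_0}$, which is not available when
$p$ is close to $k$. Even the following special case seems to need a new idea.

\begin{prob}
Find a transversal in polynomial time when $A$ is arbitrary and $B$ is the complement of an
arbitrary three-element subset of $\Z_p$.
\end{prob}

Randomness enters in Theorem \ref{thm:gap} and in the choice of $\lambda$.

\begin{prob}
Is there a deterministic version of Theorem \ref{thm:main}{\rm?}
\end{prob}

\end{document}
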